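\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dx{\,\mathrm{d}x}
\DeclareMathOperator{\re}{Re}

\title[Hardy inequalities for magnetic $p$-Laplacians: a short proof]{A short proof of the Hardy inequalities for magnetic $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cazacu, Krej\v{c}i\v{r}\'{i}k, Lam and Laptev that every non-zero smooth magnetic field on $\rr^d$ produces an $L^p$-Hardy inequality for $p\geq d$, with their singular weight. It consists of one integration around a triangle, one integration by parts along rays, and H\"older's inequality. The argument also yields their improved inequality for $2\leq p<d$, with a larger weight when $p>2$.
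\end{abstract}

\maketitle

\section{Introduction}

For $d\geq 2$ and $1<p<d$, the classical Hardy inequality reads
\begin{equation}\label{Hardy}
\int_{\rr^d}|\nabla u|^p\dx\geq \mu_{p,d}\int_{\rr^d}\frac{|u|^p}{|x|^p}\dx,
\quad \forall u\in C_c^\infty(\rr^d),
\qquad \mu_{p,d}:=\Big(\frac{d-p}{p}\Big)^p .
\end{equation}
Laptev and Weidl \cite{LW} discovered that a magnetic field can create an inequality of this type when $p=d=2$. The theory for general $p$ is due to Cazacu, Krej\v{c}i\v{r}\'{i}k, Lam and Laptev \cite{CKLL}. The purpose of this note is to obtain their results by a direct computation. The references serve for context and credit only, and none is needed in the proofs.

\subsection*{The free $p$-Laplacian}
Without a magnetic field, no non-trivial term $\int V|u|^p\dx$ with $V\geq0$ can be added to the right-hand side of \eqref{Hardy}. For $p\geq d$, no such term bounds $\int|\nabla u|^p\dx$ from below at all \cite[Props.~1.1 and~1.2]{CKLL}. In the latter case the obstruction comes from functions which are nearly constant, and it disappears once $u$ is controlled on a single small ball. This control is all that we shall ask of the magnetic field.

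\subsection*{The magnetic $p$-Laplacian}
As in \cite{CKLL}, a magnetic field is a smooth closed real $2$-form $B$ on $\rr^d$, and a potential of $B$ is a smooth map $A:\rr^d\to\rr^d$, viewed as a $1$-form, with $dA=B$. The magnetic $p$-Laplacian is associated with the functional
\[
h_{A,p}[u]:=\int_{\rr^d}|\nabla_Au|^p\dx,\qquad \nabla_Au:=\nabla u+iAu,
\]
acting on complex-valued functions. Its domain $\mathcal D(h_{A,p})$ is the closure of $C_c^\infty(\rr^d)$ in the norm $(h_{A,p}[u]+\|u\|_{L^p}^p)^{1/p}$. Since $A$ is real, for smooth $u$ and $p>1$ the $C^1$ function $|u|^p$ satisfies
\begin{equation}\label{chain}
\nabla|u|^p=p|u|^{p-2}\re(\bar u\,\nabla_Au),
\end{equation}
where the right-hand side is read as $0$ at the zeros of $u$.

\subsection*{Main results}
Our principal aim is a simpler proof of the following theorem.

\begin{Th}[{\cite[Thm.~1.1]{CKLL}}]\label{th1}
Suppose that $p\geq d$ and $B\neq0$. There is $C_{B,p,d}>0$ such that every potential $A$ of $B$ satisfies
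\begin{equation}\label{main}
\int_{\rr^d}|\nabla_Au|^p\dx\geq C_{B,p,d}\int_{\rr^d}
\frac{|u|^p}{|x|^d\big(|\log|x||^p+|x|^{p-d}\big)}\dx,
\quad\forall u\in\mathcal D(h_{A,p}).
\end{equation}
\end{Th}

The proof in \cite{CKLL} first shows that the lowest magnetic Neumann eigenvalue of a large annulus is positive. This requires the compact Sobolev embedding, weak lower semicontinuity and a study of the minimiser. A cut-off then splits $u$ into three pieces, which are estimated by this eigenvalue bound, three auxiliary Hardy inequalities and the diamagnetic inequality.

For $p=d=2$, earlier versions of \eqref{main} appear in \cite{LW,W,CK,CFKP}. Still in this case, Fanelli and Kova\v{r}\'{i}k \cite{FK} obtained quantitative constants for fields of finite flux. Kova\v{r}\'{i}k and Rossaro \cite{KR} treated rougher fields by means of a local inequality of Weidl, the trace theorem and a cut-off.

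Our proof has no variational problem, no embedding theorem and no splitting of $u$. If the flux through a closed curve is not in $2\pi\mathbb Z$, the fundamental theorem of calculus bounds $u$ on the curve by an integral of $\nabla_Au$. This principle is well known. It underlies eigenvalue bounds in terms of holonomy \cite{BBC}, and Suragan \cite[Sec.~2]{S} used it in $L^p$ on the circles around an Aharonov--Bohm pole, which is the closest precedent for our argument. What we add is that, for an arbitrary $B\neq0$, the small translates of one triangle with a vertex at the origin suffice. A single radial integration by parts then produces the whole weight.

The same estimate applies below the dimension.

\begin{Th}[{cf.\ \cite[Thms.~1.2 and~1.3]{CKLL}}]\label{th2}
Suppose that $2\leq p<d$ and $B\neq0$. There is $C_{B,p,d}>0$ such that, for every potential $A$ of $B$ and every $u\in\mathcal D(h_{A,p})$, the difference
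$E[u]:=h_{A,p}[u]-\mu_{p,d}\int_{\rr^d}|x|^{-p}|u|^p\dx$ satisfies
\begin{align}
E[u]&\geq C_{B,p,d}\int_{\rr^d}\frac{|u|^p}{|x|^p(1+\log^2|x|)}\dx,\label{rem-log}\\
E[u]&\geq c(p)\int_{\rr^d}\Big|\nabla_A\big(|x|^{\frac{d-p}{p}}u\big)\Big|^p|x|^{p-d}\dx,\label{rem-grad}
\end{align}
where
\begin{equation}\label{cp}
c(p):=\inf_{\zeta\in\cc\setminus\{0\}}\frac{|1+\zeta|^p-1-p\re\zeta}{|\zeta|^p}\in(0,1].
\end{equation}
\end{Th}

Inequality \eqref{rem-grad} is \cite[Thm.~1.2]{CKLL}, with the same constant. Inequality \eqref{rem-log} implies \cite[Thm.~1.3]{CKLL}, which has $|\log|x||^p$ in place of $\log^2|x|$, because $1+t^2\leq2(1+|t|^p)$. The squared logarithm is familiar from the non-magnetic theory on bounded domains \cite{BFT}. Remainder terms for $1<p<2$ are studied in \cite{CT}.

For completeness we also recover the result of \cite{CKLL} on the Aharonov--Bohm potential $A_\beta(x):=\beta(x_2,-x_1)/|x|^2$ in the plane.

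\begin{Th}[{\cite[Thm.~1.4]{CKLL}}]\label{th3}
For $1<p<2$ and $\beta\in\rr\setminus\mathbb Z$, the inequality
\[
\int_{\rr^2}|\nabla_{A_\beta}u|^p\dx\geq\lambda_\beta(p)\int_{\rr^2}\frac{|u|^p}{|x|^p}\dx,
\quad\forall u\in C_c^\infty(\rr^2),
\]
holds with some $\lambda_\beta(p)>\mu_{p,2}$.
\end{Th}

Here we claim no advance over \cite{S}. Our argument is a variant of the one given there, which yields a better constant.

\subsection*{Structure of the paper}
Section~\ref{sec2} contains the integration along rays, and Section~\ref{sec31} the integration around a triangle. The proof of Theorem~\ref{th1} is completed in Section~\ref{sec32}. Theorems~\ref{th2} and~\ref{th3} follow in Sections~\ref{sec33} and~\ref{sec4}.

We write $x=r\omega$ with $r=|x|$, put $D_R:=\{|x|<R\}$, and identify radial functions with their profiles. The constant $C$ may change from line to line. It never depends on the test function or on the choice of the potential of $B$.

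\section{The free $p$-Laplacian}\label{sec2}

The next lemma is the usual integration-by-parts proof of \eqref{Hardy}, applied to a weight whose total mass has been cancelled on a small ball. It is a form of the classical weighted Hardy inequality in $L^1$ (cf.~\cite{M}), and we shall use it with $f=|u|^p$.

\begin{lema}\label{rays}
Let $\rho$ and $g$ be positive continuous radial functions on $\rr^d\setminus\{0\}$ such that $\rho\in L^1(\rr^d)$ and
\begin{equation}\label{tails}
\begin{aligned}
\int_0^r\rho(s)s^{d-1}\dd s&=O\big(r^{d-1}g(r)\big)&&\text{as } r\to0,\\
\int_r^\infty\rho(s)s^{d-1}\dd s&=O\big(r^{d-1}g(r)\big)&&\text{as } r\to\infty.
\end{aligned}
\end{equation}
Then for each $\eps>0$ there is $C$ such that all non-negative $f\in C_c^1(\rr^d)$ satisfy
\[
\int_{\rr^d}\rho f\dx\leq C\int_{D_\eps}f\dx+C\int_{\rr^d}g\,|\nabla f|\dx .
\]
\end{lema}

\begin{proof}
Let $\chi$ be the constant multiple of the indicator function of $D_\eps\setminus D_{\eps/2}$ which has the same integral as $\rho$, and set
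\[
m(r):=\int_0^r\big(\rho(s)-\chi(s)\big)s^{d-1}\dd s .
\]
Then $|m(r)|$ equals the first integral in \eqref{tails} for $r<\eps/2$ and the second one for $r>\eps$. By continuity, $|m(r)|\leq Cr^{d-1}g(r)$ for all $r>0$. Since $m$ is absolutely continuous and $m(0)=0$, an integration by parts on each ray gives
\[
\int_{\rr^d}(\rho-\chi)f\dx
=-\int_{S^{d-1}}\int_0^\infty m(r)\,\partial_rf(r\omega)\dd r\dd\omega
\leq C\int_{\rr^d}g\,|\nabla f|\dx .\qedhere
\]
\end{proof}

\section{The magnetic $p$-Laplacian}\label{sec3}

\subsection{Preliminary lemmas}\label{sec31}
In this subsection $p>1$ and $u\in C_c^\infty(\rr^d)$.

\begin{lema}\label{loop}
Let $\gamma:[0,L]\to\rr^d$ be a closed piecewise $C^1$ curve, parametrised by arc length, on which $A$ is real and continuous. If $\Phi:=\oint_\gamma A$, then
\[
|e^{i\Phi}-1|\,|u(\gamma(0))|^p\leq p\int_0^L|u(\gamma(t))|^{p-1}\,\big|\gamma'(t)\cdot\nabla_Au(\gamma(t))\big|\dd t .
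\]
\end{lema}

\begin{proof}
The function $z(t):=u(\gamma(t))\exp\big(i\int_0^tA(\gamma(s))\cdot\gamma'(s)\dd s\big)$ satisfies
\[
|z|=|u(\gamma)|,\qquad |z'|=|\gamma'\cdot\nabla_Au(\gamma)|,\qquad z(L)=e^{i\Phi}z(0).
\]
Now integrate the inequality $\big|(|z|^{p-1}z)'\big|\leq p|z|^{p-1}|z'|$ over $[0,L]$.
\end{proof}

\begin{lema}\label{ball}
If $B\neq0$, there are $\eps,R,C>0$, depending only on $B$ and $p$, such that
\[
\int_{D_\eps}|u|^p\dx\leq C\int_{D_R}|u|^{p-1}|\nabla_Au|\dx .
\]
\end{lema}

\begin{proof}
The circulation of $A$ around some triangle $\gamma$ with a vertex $\gamma(0)=0$ is non-zero. Otherwise $\phi(x):=\int_{[0,x]}A$ would satisfy $\phi(y)-\phi(x)=\int_{[x,y]}A$ for all $x,y$, whence $A=\nabla\phi$ and $B=0$. When the triangle is shrunk to the origin, its circulation tends continuously to zero. We may therefore assume that $0<|\oint_\gamma A|<2\pi$.

The function $\Phi(x):=\oint_{x+\gamma}A$ is continuous, so there are $\eps,\delta>0$ with $|e^{i\Phi(x)}-1|\geq\delta$ on $D_\eps$. By Stokes' theorem, all these choices depend only on $B$. Let $L$ be the length of $\gamma$. Lemma~\ref{loop}, applied to $x+\gamma$, gives
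\[
\delta\,|u(x)|^p\leq p\int_0^L\big(|u|^{p-1}|\nabla_Au|\big)(x+\gamma(t))\dd t,\qquad x\in D_\eps .
\]
Integrating over $x\in D_\eps$, we obtain the claim with $R=\eps+L$ and $C=pL/\delta$.
\end{proof}

Now let $\rho,g$ be as in Lemma~\ref{rays}, and suppose that $g(r)\to\infty$ as $r\to0$, so that $g$ has a positive lower bound on $D_R$. Take $f=|u|^p$, for which $|\nabla f|\leq p|u|^{p-1}|\nabla_Au|$ by \eqref{chain}. For $B\neq0$, Lemmas~\ref{rays} and~\ref{ball} combine to
\begin{equation}\label{key}
\int_{\rr^d}\rho\,|u|^p\dx\leq C\int_{\rr^d}g\,|u|^{p-1}|\nabla_Au|\dx,
\quad\forall u\in C_c^\infty(\rr^d).
\end{equation}

\subsection{Proof of Theorem \ref{th1}}\label{sec32}
Put $q(r):=|\log r|^p+r^{p-d}$. Let $\rho:=1/(r^dq)$ be the weight in \eqref{main}, and let $g:=\rho^{1-1/p}$. Then $g(r)\to\infty$ as $r\to0$, and
\[
r^{d-1}\rho=\frac1{rq},\qquad r^{d-1}g=r^{\frac{d-p}{p}}\,q^{\frac{1-p}{p}} .
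\]
The following two estimates prove \eqref{tails} and the integrability of $\rho$.
\begin{itemize}
\item Let $r\to0$, or let $r\to\infty$ and $p=d$. Then $q\sim|\log r|^p$. The relevant integral in \eqref{tails} is at most $|\log r|^{1-p}/(p-1)$, while $r^{d-1}g\geq q^{(1-p)/p}\sim|\log r|^{1-p}$.
\item Let $r\to\infty$ and $p>d$. Then $q\sim r^{p-d}$. The integral is at most $r^{d-p}/(p-d)$, while $r^{d-1}g\sim r^{d-p}$.
\end{itemize}
For $u\in C_c^\infty(\rr^d)$, estimate \eqref{key} and H\"older's inequality thus yield
\[
\int_{\rr^d}\rho|u|^p\dx\leq C\Big(\int_{\rr^d}\rho|u|^p\dx\Big)^{1-\frac1p}\Big(\int_{\rr^d}|\nabla_Au|^p\dx\Big)^{\frac1p}.
\]
The left-hand side is finite, so \eqref{main} follows with $C_{B,p,d}=C^{-p}$. Every $u\in\mathcal D(h_{A,p})$ is a limit of test functions, in norm and almost everywhere, and Fatou's lemma extends \eqref{main} to it. \qed

\begin{Rem}
The proof uses only that $A$ is continuous and is not a gradient. It also gives a formula for the constant. With $\chi,m$ from the proof of Lemma~\ref{rays} and $L,\delta,R$ from that of Lemma~\ref{ball}, one may take
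\[
C_{B,p,d}=p^{-p}\bigg(\frac{L\,\|\chi\|_{L^\infty}}{\delta\,\inf_{D_R}g}+\sup_{r>0}\frac{|m(r)|}{r^{d-1}g(r)}\bigg)^{-p}.
\]
\end{Rem}

\subsection{Proof of Theorem \ref{th2}}\label{sec33}
It suffices to consider $u\in C_c^\infty(\rr^d\setminus\{0\})$. Indeed, let $u,\eta\in C_c^\infty(\rr^d)$ with $\eta=1$ near $0$. The norm of $\eta(n\,\cdot)u$ in $\mathcal D(h_{A,p})$ is $O(n^{1-d/p})$, which tends to zero, so test functions vanishing near $0$ are dense. After moving the Hardy term to the right-hand side, both inequalities pass to the limit by Fatou's lemma, along a subsequence for which $u_n$ and $\nabla_Au_n$ converge almost everywhere.

\smallskip
\emph{Step 1. An identity for $E[u]$.} We use the standard ground-state substitution (cf.~\cite{BV,BFT}). Set
\[
k:=\frac{d-p}{p},\qquad w:=r^ku,\qquad a:=-k\,r^{-d/p}\,w\,\omega,\qquad b:=r^{-k}\,\nabla_Aw,
\]
so that $\nabla_Au=a+b$ and $|a|^p=\mu_{p,d}\,r^{-p}|u|^p$. By \eqref{chain},
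\[
p|a|^{p-2}\re(\bar a\cdot b)=-k^{p-1}r^{1-d}\,\partial_r|w|^p,
\]
and this function has integral zero over $\rr^d$. We arrive at the identity of \cite[Lem.~3.4]{CKLL},
\begin{equation}\label{identity}
E[u]=\int_{\rr^d}K(a,b)\dx,\qquad K(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}\re(\bar a\cdot b).
\end{equation}
The convex function $t\mapsto t^{p/2}$ lies above its tangent at $|a|^2$. At $t=|a+b|^2$ this says
\begin{equation}\label{tangent}
K(a,b)\geq\frac p2\,|a|^{p-2}|b|^2,
\end{equation}
with the convention $|a|^0=1$.

\smallskip
\emph{Step 2. Proof of \eqref{rem-log}.} Take $\rho:=r^{-d}(1+\log^2r)^{-1}$ and $g:=r^{1-d/2}\rho^{1/2}$. In their respective limits, the integrals in \eqref{tails} are at most $1/|\log r|$. Moreover $r^{d-1}g=(1+\log^2r)^{-1/2}$, and $g(r)\to\infty$ as $r\to0$. Hence \eqref{key} applies to $w$, and the Cauchy--Schwarz inequality turns it into
\[
\int_{\rr^d}\rho|w|^p\dx\leq C^2\int_{\rr^d}r^{2-d}|w|^{p-2}|\nabla_Aw|^2\dx
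=C^2k^{2-p}\int_{\rr^d}|a|^{p-2}|b|^2\dx .
\]
The left-hand side is the integral in \eqref{rem-log}. The last integral is at most $\frac2pE[u]$, by \eqref{identity} and \eqref{tangent}.

\smallskip
\emph{Step 3. Proof of \eqref{rem-grad}.} The quotient in \eqref{cp} is $K(1,\zeta)/|\zeta|^p$. It tends to $1$ as $|\zeta|\to\infty$, and it is at least $\frac p2|\zeta|^{2-p}$ by \eqref{tangent}. Thus $0<c(p)\leq1$.

For $a\neq0$ we choose, as in \cite{CKLL}, a number $\zeta\in\cc$ with $|\zeta|=|b|/|a|$ and $\re\zeta=\re(\bar a\cdot b)/|a|^2$. This is possible by the Cauchy--Schwarz inequality. Then
\[
K(a,b)=|a|^pK(1,\zeta)\geq c(p)|b|^p .
\]
For $a=0$ we have $K(a,b)=|b|^p\geq c(p)|b|^p$ as well. Since $|b|^p=r^{p-d}|\nabla_Aw|^p$, inequality \eqref{rem-grad} follows from \eqref{identity}. \qed

\section{Aharonov--Bohm magnetic fields}\label{sec4}

\subsection{Proof of Theorem \ref{th3}}
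Put $X:=\int_{\rr^2}r^{-p}|u|^p\dx$, which is finite because $p<2$, and let $\tau:=(-\omega_2,\omega_1)$. Integrating by parts along rays and using \eqref{chain}, we get
\[
(2-p)X\leq p\int_{\rr^2}r^{1-p}|u|^{p-1}\,|\omega\cdot\nabla_{A_\beta}u|\dx .
\]
The circulation of $A_\beta$ around the circle $|x|=r$ is $-2\pi\beta$, and $|e^{-2\pi i\beta}-1|=2|\sin\pi\beta|$. Apply Lemma~\ref{loop} to this circle and integrate over the starting point. Multiplying by $r^{-p}/(2\pi)$ and integrating in $r$, we find
\[
\frac{|\sin\pi\beta|}{\pi}\,X\leq p\int_{\rr^2}r^{1-p}|u|^{p-1}\,|\tau\cdot\nabla_{A_\beta}u|\dx .
\]
Multiply these two inequalities by the respective components of $\kappa:=(2-p,\,|\sin\pi\beta|/\pi)$ and add them. The Cauchy--Schwarz and H\"older inequalities give
\[
|\kappa|X\leq p\int_{\rr^2}r^{1-p}|u|^{p-1}|\nabla_{A_\beta}u|\dx\leq p\,X^{1-\frac1p}\,\|\nabla_{A_\beta}u\|_{L^p}.
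\]
So we may take $\lambda_\beta(p)=(|\kappa|/p)^p$, which exceeds $\mu_{p,2}$ for $\beta\notin\mathbb Z$. \qed

\end{document}
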